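\documentclass[a4paper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}

\title{Non-linear stability of $\alpha'$-corrected cosmologies\\ under general homogeneous perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyse Minkowski and de Sitter (dS) solutions of O$(d,d)$ invariant cosmology under arbitrary homogeneous perturbations of the metric, two-form and dilaton, keeping all single- and multi-trace $\alpha'$ corrections. For $d\geq2$, every expanding vacuum dS solution is unstable, including the branch with decreasing generalized dilaton that was previously found to be stable. On that branch we determine the outcome: generically, at most one direction keeps expanding. With a perfect fluid, we find the thresholds beyond which expanding dS attracts an open set of initial data. We also prove an exact sum rule on the duality orbit of any vacuum solution. It implies that the fraction of the orbit in which $k$ given directions have expanded by $N$ e-folds is at most $e^{-k(k-1)N}$, independently of the $\alpha'$ corrections.
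\end{abstract}

\section{Introduction}

The massless spectrum of oriented closed strings contains a metric, a two-form and a dilaton. When these fields depend only on time, their tree-level dynamics in $d$ spatial dimensions has a global O$(d,d)$ symmetry \cite{MV}, which persists to all orders in $\alpha'$ \cite{Sen}. Let $n$ be the lapse, $g$ and $b$ the spatial metric and two-form, and $\phi$ the dilaton. The symmetry acts linearly on the variables
\begin{equation}
\Phi=2\phi-\ln\sqrt{\det g},\qquad
\mathcal S=\begin{pmatrix} bg^{-1}& g-bg^{-1}b\\ g^{-1}&-g^{-1}b\end{pmatrix},
\end{equation}
leaving $\Phi$ and $n$ fixed. Hohm and Zwiebach \cite{HZ} showed that field redefinitions bring the action to the form
\begin{equation}\label{action}
S=\frac1{2\kappa^2}\int dt\,n\,e^{-\Phi}\left[-(\D\Phi)^2-\F\right]+S_{\rm m},
\qquad \F=\frac18\tr(\D\mathcal S)^2+\mathcal O(\alpha'),
\end{equation}
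where $\D=n^{-1}\partial_t$ and $\F$ is built from products of traces of even powers of $\D\mathcal S$. The matter action $S_{\rm m}$ was added in \cite{BBF}.

For a flat FLRW metric with $b=0$, $\F$ becomes a function $F(H)$ of the Hubble rate. Take matter with pressure $p=w\rho$ and dilatonic charge $\sigma=\lambda\rho$, and define
\begin{equation}
y=\D\Phi,\qquad \varrho=2\kappa^2e^{\Phi}\sqrt{\det g}\,\rho,\qquad \gamma=1+\lambda/2 .
\end{equation}
For $n=1$, the corrected Friedmann equations read
\begin{equation}\label{friedmann}
F''\dot H=yF'-dw\varrho,\qquad 2\dot y=\gamma\varrho-HF',\qquad y^2+HF'-F=\varrho .
\end{equation}
For suitable $F$ they have fixed points with $H_0\neq0$. These are string-frame dS solutions, and they have been used to build early-universe models \cite{BBF2}.

The linear stability of the fixed points within \eqref{friedmann} was determined in \cite{BF}. Vacuum dS is stable for $y_0<0$ and unstable for $y_0>0$. The marginal case $y_0=0$ was found to be unstable in \cite{Bieniek1}. Bernardo, Chojnacki and Comeau \cite{BCC} confirmed this by a second-order expansion, which they extended to Minkowski spacetime and to matter perturbations. They left open a duality-invariant treatment of perturbations and the inclusion of $b$.

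Less is known beyond isotropy. Diagonal perturbations with $b=0$ were studied to order $\alpha'^3$ in \cite{Bieniek2}, where they decay for $y<0$, but no conclusion about non-perturbative dS could be drawn. The work \cite{Liu} again tied the instability to $y>0$ and extended the dS solutions to the Bianchi I theory. The closest results to ours are those of N\'u\~nez and Rost \cite{NR}, who derived the multi-trace equations and studied them when $g$, $\dot g$ and $\dot b$ commute. They classify dS solutions with $y_0<0$ as stable. They also show, within their ansatz, that scale factors are bounded in directions carrying two-form charge. Matter-coupled equations with $\dot g\propto g$ and $\dot b\neq0$ were obtained in \cite{BCF}. At lowest order in $\alpha'$, it has long been known that a time-dependent two-form obstructs isotropic expansion \cite{CLW}, and that solutions with such a field can be generated by duality \cite{Sen,GMV}.

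In section \ref{sec:stability}, we allow all $d^2$ components of $g+b$ to vary, without a commutativity assumption or a truncation of $\F$. We show that the instability found in \cite{Bieniek1,BCC} for $y_0=0$ holds for \emph{every} expanding vacuum dS solution, whatever the value of $y_0$, and that it is exponential with rate $2H_0$. We then find its end state for $y_0<0$ and the conditions under which matter can prevent it. Finally, we derive a sum rule that restricts expansion far from any fixed point.

In section \ref{sec:invariants}, we construct perturbation variables that are both gauge and duality invariant. They explain how our results fit with the earlier statements of stability.

\section{Non-linear stability analysis}\label{sec:stability}

\subsection{Equations for general homogeneous perturbations}

Throughout, $d\geq2$. For matrices we write $\langle X,Y\rangle=\tr X^TY$, $|X|^2=\langle X,X\rangle$ and $X_A=\frac12(X-X^T)$. Let $E=g+b$, choose a frame $g=LL^T$, and define
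\begin{equation}
K=\tfrac12L^{-1}(\D E)L^{-T}=\Theta+B,\qquad \Theta^T=\Theta,\quad B^T=-B .
\end{equation}
The eigenvalues of $\Theta$ are the directional Hubble rates, and $B$ measures the field strength of $b$. We set $n=1$ and transport the frame by $\dot L=L\Theta$.

At any instant, a constant linear change of coordinates and a constant shift of $b$ make $E=L=\one$. Then $\dot{\mathcal S}=\left(\begin{smallmatrix}\dot b&\dot g\\-\dot g&-\dot b\end{smallmatrix}\right)$, which is conjugate to $2\left(\begin{smallmatrix}0&-K^T\\K&0\end{smallmatrix}\right)$. Hence
\begin{equation}\label{traces}
\tr(\D\mathcal S)^{2k}=2(-4)^k\tr(K^TK)^k .
\end{equation}
Including all multi-trace terms, $\F$ is therefore a function of $K$ with
\begin{equation}\label{invariance}
\F(UKU')=\F(K),\qquad U,U'\in{\rm O}(d),
\end{equation}
and $F(H)=\F(H\one)$. We assume only \eqref{invariance}, that $\F$ is real analytic on its domain, and that $F$ is not constant near the fixed point considered. Near the origin, $\F=-|K|^2+\mathcal O(|K|^4)$.

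The gradient $P=\partial\F/\partial K$ satisfies
\begin{equation}\label{equivariance}
P(UKU')=UP(K)U',\qquad PK^T=KP^T,\qquad K^TP=P^TK,
\end{equation}
where the last two identities are the infinitesimal form of \eqref{invariance}. Conjugation by diagonal sign matrices shows that $P$ is diagonal when $K$ is. It follows that $P$ is symmetric when $K$ is, and that $P(HU)=F'(H)U/d$.

For matter, we take a comoving perfect fluid that does not couple to $b$, with constant $w$ and $\lambda$ and with $\rho\geq0$. Its action is $S_{\rm m}=-\int dt\,n\bar\rho$, where $\bar\rho=\sqrt{\det g}\,\rho\propto(\det g)^{-w/2}e^{\lambda\Phi/2}$.

Dropping the factor $1/2\kappa^2$, the momentum conjugate to $E$ is $-\frac12e^{-\Phi}L^{-T}PL^{-1}$. A variation $\delta L=L\xi$ with $\xi$ symmetric gives $\delta g=2L\xi L^T$ and, at fixed $\dot E$, $\delta K=-\xi K-K\xi$. The equation for $E$ is thus
\begin{equation}\label{EL}
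\frac{d}{dt}\left(e^{-\Phi}L^{-T}PL^{-1}\right)=-e^{-\Phi}L^{-T}\left(PK^T+K^TP+w\varrho\one\right)L^{-1}.
\end{equation}
Using $\dot L=L\Theta$, and adding the equations for $\Phi$ and $n$ and the evolution of $\varrho$, we obtain
\begin{subequations}\label{system}
\begin{align}
\dot P&=yP+BP+PB-w\varrho\one,\label{Pdot}\\
2\dot y&=\gamma\varrho-\langle K,P\rangle,\label{ydot}\\
\dot\varrho&=(\gamma y-w\tr K)\varrho,\label{rhodot}\\
\varrho&=y^2+\langle K,P\rangle-\F .\label{constraint}
\end{align}
\end{subequations}
This is a frame form of the covariant equations of \cite{HZ,BBF,NR}, and it reduces to \eqref{friedmann} for $K=H\one$. By \eqref{equivariance}, $\langle K,BP+PB\rangle=0$. The constraint \eqref{constraint} is therefore preserved, and \eqref{ydot} follows from the other equations when $y\neq0$. The fields are recovered from $\dot L=L\Theta$ and $\dot b=2LBL^T$.

The right-hand side of \eqref{EL} is symmetric, so the two-form has a conserved momentum:
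\begin{equation}\label{charge}
e^{-\Phi}L^{-T}P_AL^{-1}=\text{const},\qquad\text{that is,}\qquad \dot P_A=yP_A+\Theta P_A+P_A\Theta .
\end{equation}

We call a solution \emph{regular} if the Hessian of $\F$ is invertible along it. It is then determined by its initial data. A fixed point is \emph{stable} if all sufficiently close data $(K,y,\varrho)$ obeying the constraint give solutions that exist and remain close for all $t\geq0$.

At $K=H_0\one$, the Hessian commutes with O$(d)$ conjugation. Its eigenvalues on multiples of the identity, on traceless symmetric matrices and on antisymmetric matrices are, respectively,
\begin{equation}\label{hessian}
\frac{F_0''}{d},\qquad \mu,\qquad \frac{F_0'}{dH_0}.
\end{equation}
The second entry defines $\mu$, which equals $F_0''/d$ in a single-trace theory. The third follows from $P(H_0U)=F_0'U/d$. We call a dS fixed point \emph{non-degenerate} if $\mu F_0''\neq0$.

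\subsection{Stability of Minkowski solutions}

Near $K=0$, equations \eqref{constraint} and \eqref{ydot} give
\begin{equation}
y^2=\varrho+|K|^2+\mathcal O(|K|^4),\qquad \dot y=\tfrac12\gamma\varrho+|K|^2+\mathcal O(|K|^4).
\end{equation}
Suppose that $\varrho=0$ or $\gamma>0$. In a small ball $|K|\leq\epsilon$ we then have $|K|^2\leq2y^2$, $\varrho\leq y^2$ and $c_-y^2\leq\dot y\leq c_+y^2$, with positive constants $c_\pm$. The first inequality keeps the solution inside the ball, where it is regular, as long as $|y|<\epsilon/2$. It also shows that $y=0$ only at the fixed point. Integrating the bounds on $\dot y$,
\begin{equation}
\frac1{y(0)}-c_+t\leq\frac1{y(t)}\leq\frac1{y(0)}-c_-t .
\end{equation}

Thus, \emph{in vacuum, or for any $w$ and $\lambda>-2$, the sign of $y(0)$ decides the fate of every small homogeneous perturbation of Minkowski spacetime. If $y(0)<0$, it decays, with $K,y=\mathcal O(1/t)$ and $\varrho=\mathcal O(1/t^2)$. If $y(0)>0$, it leaves a fixed neighbourhood before $t=1/(c_-y(0))$.} The terms linear in $t$ found in \cite{BCC} describe the early stage of both behaviours. For $\lambda\leq-2$, the vacuum perturbations still make the fixed point unstable.

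\subsection{Stability of vacuum dS solutions}\label{sec:vacuum}

A vacuum dS solution has $F_0'=0$ and $y_0^2=F_0$. Unless stated otherwise, $H_0>0$.

We first recall what isotropic perturbations can do when $y_0=0$. Write $x=H-H_0$ and $F=cx^m(1+\mathcal O(x))$, with $c\ne0$ and $m\geq2$. Then \eqref{friedmann} gives
\begin{equation}
y^2=-mcH_0x^{m-1}(1+\mathcal O(x)),\qquad 2\dot y=y^2-F=y^2(1+\mathcal O(x)).
\end{equation}
Perturbations with $y>0$ escape in a time of order $1/y(0)$, as found for $m=2,3$ in \cite{Bieniek1,BCC}. However, if $m$ is odd and $cH_0>0$, the constraint allows no isotropic vacuum perturbation at all. The next argument covers this case, as well as $y_0\neq0$.

We use the solution-generating method of \cite{Sen,GMV}. The group O$(d,d)$ acts on $E$ by fractional linear transformations \cite{GPR}. For $U\in{\rm SO}(d)$, the matrices $C=\frac12(\one-U)$ and $D=\frac12(\one+U)$ obey $C^TD+D^TC=0$ and $C^TC+D^TD=\one$. They therefore define the duality transformation
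\begin{equation}\label{orbit}
E_U=(C+DE)(D+CE)^{-1},\qquad g_U=(D+CE)^{-T}g\,(D+CE)^{-1}.
\end{equation}
The second formula, and the invertibility of $D+CE$, follow because the symmetric part of $(D+CE)^T(C+DE)$ is $g$. In terms of $Z=(\one-E)(\one+E)^{-1}$, the transformation is simply $Z\to UZ$.

Normalize $E(0)=L(0)=\one$, so that $Z(0)=0$ and $\dot Z(0)=-K(0)$. Then \eqref{orbit} maps any vacuum solution to one with the same $\Phi(t)$, the same $E(0)$, and $K_U(0)=UK(0)$. If the original solution has $b=0$,
\begin{equation}\label{ginverse}
g_U^{-1}=CgC^T+Dg^{-1}D^T .
\end{equation}

Apply this to $g=e^{2H_0t}\one$, with $U$ a rotation by a small angle $\theta>0$ in one plane. The scale factor in that plane becomes $a^{-2}=\cos^2(\theta/2)e^{-2H_0t}+\sin^2(\theta/2)e^{2H_0t}$. Since $|K|^2=|\Theta|^2+|B|^2$ is duality invariant, we get
\begin{equation}\label{exact}
\frac{\dot a}{a}=-H_0\tanh 2H_0(t-t_*),\qquad |B|=\frac{\sqrt2\,H_0}{\cosh 2H_0(t-t_*)},\qquad e^{2H_0t_*}=\cot\frac\theta2 .
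\end{equation}
The initial data tend to those of dS as $\theta\to0$, but the Hubble rate always ends at $-H_0$. Hence, \emph{every expanding vacuum dS solution is unstable, for any $\F$ and any $y_0$.} The escape time is logarithmic in the size of the perturbation.

The solution \eqref{exact} is special because it has $P=0$. Indeed, the last eigenvalue in \eqref{hessian} vanishes on vacuum dS, and $K=H_0U(t)$, $y=y_0$ solves \eqref{system} for an \emph{arbitrary} path $U(t)$ in ${\rm SO}(d)$. The linearized equations thus say nothing about $B$. We now show that the instability is also present for generic perturbations, whose evolution is unique.

Let the fixed point be non-degenerate, with $y_0<0$. By the inverse function theorem, the restriction of $P$ to symmetric matrices near $H_0\one$ has an analytic inverse $h(\Pi)$, defined for small symmetric $\Pi$. This inverse commutes with O$(d)$ conjugation, so it takes diagonal matrices to diagonal matrices.

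Any $K(0)$ near $H_0\one$ has a polar decomposition $K(0)=Uh(\Pi_0)$ with $U$ near $\one$. Rotate the coordinates to make $\Pi_0$ diagonal, and solve
\begin{equation}
\dot\Pi=y\Pi,\qquad y=-\sqrt{\F(h(\Pi))-\langle h(\Pi),\Pi\rangle}=y_0+\mathcal O(|\Pi|),\qquad \Pi(0)=\Pi_0 .
\end{equation}
For small $\Pi_0$ we have $y\leq y_0/2$, so $\Pi$ decays exponentially. Then $y-y_0$ is integrable, which improves the decay to
\begin{equation}\label{decay}
h-H_0\one=\mathcal O(e^{y_0t}),\qquad y-y_0=\mathcal O(e^{y_0t}).
\end{equation}
This is a diagonal solution of \eqref{system} with $b=0$ and $g=e^{2A}$, where $A=\int_0^th\,dt'$ and $A-H_0t\one$ converges. Its image under \eqref{orbit} has the prescribed initial data.

To check uniqueness, vary $h\to e^{sX}he^{sX}$ with $X$ antisymmetric and use \eqref{equivariance}. This shows that the Hessian at $h$ has the eigenvalues $(\Pi_i+\Pi_j)/(h_i+h_j)$, $i<j$, on antisymmetric matrices. On symmetric matrices it is invertible by non-degeneracy. Now $\Pi$ only changes by a positive factor, and duality preserves the singular values of $K$. The solution is therefore regular for all $t\geq0$ if $\Pi_i+\Pi_j\neq0$ initially for all $i<j$. Such data form an open set of full measure near the fixed point.

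It remains to compute the Hubble rates. By \eqref{ginverse}, $g_U^{-1}=\Gamma_++\Gamma_-$, with $\Gamma_+=Ce^{2A}C^T$ and $\Gamma_-=De^{-2A}D^T$. With $\delta=\max_i|h_i-H_0|$, we have the inequalities of quadratic forms
\begin{equation}
-2\delta\,\Gamma_\pm\leq\dot\Gamma_\pm\mp2H_0\Gamma_\pm\leq2\delta\,\Gamma_\pm .
\end{equation}
Let $L$ be the frame of $g_U$ and $M=L^T\Gamma_+L$. Using $L^T\Gamma_-L=\one-M$ and $-2\Theta=L^T\partial_t(g_U^{-1})L$, we find
\begin{equation}
-\delta\one\leq\Theta-H_0(\one-2M)\leq\delta\one .
\end{equation}
The eigenvalues of $M$ are $s_i/(1+s_i)$, where the $s_i$ are those of $\Gamma_-^{-1/2}\Gamma_+\Gamma_-^{-1/2}$. The latter matrix has rank $r=\operatorname{rank}(\one-U)$. After division by $e^{4H_0t}$, it converges to a matrix of the same rank. So $r$ eigenvalues of $M$ tend to $1$ and the others vanish. In particular, $|B|^2=|h|^2-|\Theta|^2\to0$.

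We conclude that \emph{near a non-degenerate vacuum dS solution with $y_0<0<H_0$, each of these regular solutions exists for all $t\geq0$ and has $B\to0$. Exactly $r$ of its Hubble rates tend to $-H_0$, and the others tend to $H_0$. Here $r=0$ only if $\dot b(0)=0$, and $r=2\lfloor d/2\rfloor$ for almost all data.} Generically, all directions end up contracting if $d$ is even, and all but one if $d$ is odd. For $H_0<0$ the same calculation gives $M\to0$, so contracting dS with $y_0<0$ attracts almost all nearby vacuum data.

This result includes the constant-dilaton solutions of \cite{NR}, which have $y_0=-dH_0$ and are dS in the Einstein frame as well. There, $2\dot\phi=y+\tr\Theta\to-2rH_0$. The Einstein metric is $e^{-4\phi/(d-1)}$ times the string metric, so its scale factors in the $r$ reversed directions behave as $t_{\rm E}^{\,1-(d-1)/(2r)}$. Exponential expansion is lost in that frame too.

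\subsection{Stability of dS solutions in the presence of matter}\label{sec:matter}

A fluid with $w\neq0$ is not invariant under \eqref{orbit}, so a different argument is needed. Consider any fixed point $(H_0\one,y_0,\varrho_0)$ with $H_0>0$, possibly degenerate, and define
\begin{equation}
\chi=y_0+2H_0,\qquad \nu=\gamma y_0-dwH_0 .
\end{equation}
By \eqref{charge} and \eqref{rhodot}, these are the growth rates of $P_A$ and $\varrho$. The idea is to compare them using $|P_A|\leq|P|$.

Suppose that a solution with $P_A(0)\neq0$ remains for all $t\geq0$ in the neighbourhood $\mathcal N_\epsilon$ defined by $|K-H_0\one|\leq\epsilon$ and $|y-y_0|\leq\epsilon$. Put $c=3+|\gamma|+\sqrt d\,|w|$ and take $\epsilon<H_0/c$. Then
\begin{subequations}
\begin{gather}
|P_A(t)|\geq|P_A(0)|\,e^{(\chi-3\epsilon)t},\label{lower}\\
\varrho(0)e^{(\nu-c\epsilon)t}\leq\varrho(t)\leq\varrho(0)e^{(\nu+c\epsilon)t},\label{rhobound}\\
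|P(t)|\leq e^{(y_0+\epsilon)t}|P(0)|+\sqrt d\,|w|\int_0^te^{(y_0+\epsilon)(t-s)}\varrho(s)\,ds .\label{upper}
\end{gather}
\end{subequations}
The first two bounds follow from \eqref{charge} and \eqref{rhodot}. The third follows from \eqref{Pdot}, because the map $X\mapsto BX+XB$ is antisymmetric and so generates a norm-preserving flow.

If $w\varrho(0)=0$, then \eqref{lower} and \eqref{upper} require $H_0\leq2\epsilon$, a contradiction. Hence $w\neq0$ and $\varrho(0)>0$. The constraint bounds $\varrho$ in $\mathcal N_\epsilon$, so \eqref{rhobound} gives $\nu\leq c\epsilon$. Moreover, \eqref{upper} is at most a constant times $(1+t)e^{(\max(y_0,\nu)+c\epsilon)t}$. Comparing with \eqref{lower}, and using $\chi>y_0+2c\epsilon$, we obtain $\chi\leq\nu+2c\epsilon$. These conditions can hold for arbitrarily small $\epsilon$ only if
\begin{equation}\label{window}
w\neq0\qquad\text{and}\qquad y_0+2H_0\;\leq\;\gamma y_0-dwH_0\;\leq\;0 .
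\end{equation}
Finally, $P_A(K)$ is analytic, and $P(HU)=F'(H)U/d$ shows that it is not identically zero near $H_0\one$. Its zero set therefore has measure zero.

Thus, \emph{unless \eqref{window} holds, an expanding dS solution has a neighbourhood in which no solution with $P_A\neq0$ remains for all $t\geq0$. The condition $P_A\neq0$ holds for almost every $K$.} Such a solution either leaves the neighbourhood or ends at a finite time, which requires the Hessian to degenerate. All expanding solutions with $y_0=0$ violate \eqref{window}, so the expanding dS case of \cite{BCC} is settled for every $w$, $\lambda$ and order of degeneracy.

When $w\varrho=0$, the comparison is global. In that case $e^{-\Phi}|P|$ is constant, and \eqref{charge} with $L(0)=\one$ gives $|L^TP_A(0)L|\leq|P(0)|$. The two smallest scale factors, which are singular values of $L$, then obey
\begin{equation}
a_1(t)\,a_2(t)\leq\frac{|P(0)|}{|P_A(0)|}
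\end{equation}
at all times. This is a version of the boundedness found in \cite{NR} that needs no commutativity assumption.

We now show that the thresholds in \eqref{window} are sharp. Take a non-degenerate vacuum dS solution, and a fluid with $w\neq0$ and $\chi<\nu<0$. The system is singular at the fixed point, but it becomes regular if we measure $P$ in units of $\varrho$. Let $z=w/(y_0-\nu)$. For a matrix $Y$ near $\one$ with polar decomposition $Y=UW$, set
\begin{equation}
K=U\,h(z\varrho W),\qquad\text{so that}\qquad P=z\varrho Y,
\end{equation}
and let $y$ be the negative root of \eqref{constraint}. Both $K$ and $y$ are analytic in $(\varrho,Y)$ near $(0,\one)$. For $\varrho>0$, the system \eqref{system} is equivalent to \eqref{rhodot} together with
\begin{equation}
\dot Y=\left[(1-\gamma)y+w\tr K\right]Y+BY+YB-(y_0-\nu)\one .
\end{equation}
These equations extend analytically to $\varrho=0$ and have a fixed point at $(0,\one)$.

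On $\varrho=0$ we have $y=y_0$ and $K=H_0U$. To first order in $\delta Y$, this gives $B=H_0\,\delta Y_A$ and $\tr K=dH_0$. The linearization is therefore triangular, with eigenvalues
\begin{equation}
\nu\ \ (\text{for }\varrho),\qquad y_0-\nu\ \ (\text{for symmetric }\delta Y),\qquad \chi-\nu\ \ (\text{for }\delta Y_A).
\end{equation}
All are negative, so $(0,\one)$ attracts a neighbourhood of itself. For $\varrho>0$, the map $(\varrho,Y)\mapsto(\varrho,K)$ is a diffeomorphism onto an open set, with inverse $Y=P(K)/(z\varrho)$.

Hence, \emph{if \eqref{window} holds with strict inequalities, a non-degenerate vacuum dS solution attracts an open set of initial data with $\varrho>0$.} The fixed point lies on the boundary of this set and is still unstable to \eqref{exact}. The effect is non-linear: the fluid dilutes away, but it keeps $P$ proportional to $\one$ and so selects one point of the family $K=H_0U$. For $\lambda=0$, the conditions are $w<-2/d$ and $y_0<dwH_0$.

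Lastly, consider a matter-sourced solution, $\varrho_0>0$. If $w=0$ it violates \eqref{window}, so let $w\neq0$. The fixed-point equations are
\begin{equation}
y_0F_0'=dw\varrho_0,\qquad \gamma y_0=dwH_0,\qquad H_0F_0'=\gamma\varrho_0,
\end{equation}
and they imply that $y_0$, $F_0'$ and $\gamma$ are non-zero. If the point is non-degenerate, the whole Hessian \eqref{hessian} is invertible, and $(P,y)$ are good coordinates. The traceless symmetric part of $\delta P$ has eigenvalue $y_0$, and $\delta P_A$ has eigenvalue $\chi=(2+dw/\gamma)H_0$. The remaining variables $(\tr\delta P,\delta y)$ form the isotropic system of \cite{BF}, with matrix
\begin{equation}
\begin{pmatrix}(1-\gamma)y_0&\gamma(\varrho_0-2y_0^2)/H_0\\[3pt]
\frac12(\gamma-1)H_0-\frac{\gamma\varrho_0}{2H_0F_0''}&\gamma y_0\end{pmatrix}.
\end{equation}
Its trace is $y_0$ and its determinant is
\begin{equation}
\Delta=\frac{\gamma\varrho_0}{2}\left[1-\gamma+\gamma\,\frac{\varrho_0-2y_0^2}{H_0^2F_0''}\right].
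\end{equation}
By the principle of linearized stability, \emph{a non-degenerate, expanding, matter-sourced dS solution with $w\neq0$ is asymptotically stable if $dw/\gamma<-2$ and $\Delta>0$. It is unstable if $dw/\gamma>-2$ or $\Delta<0$.} Isotropic perturbations alone would give the weaker threshold $dw/\gamma<0$.

For $\lambda=0$, the winding equation of state $w=-1/d$ used in \cite{BBF2} lies in the unstable range. An actual gas of winding strings also couples to $b$, since its energy depends on $g-bg^{-1}b$. This does not remove the instability. That matrix is the inverse of the symmetric part of $E^{-1}$, so the duality $E^{-1}\to E^{-1}+X$, with $X$ constant and antisymmetric, leaves the matter action unchanged. It maps dS to a solution with $g^{-1}=e^{-2H_0t}\one+e^{2H_0t}XX^T$, which turns around as in \eqref{exact}.

\subsection{Another approach: averaging over duality orbits}\label{sec:sumrule}

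One might hope to avoid the instability with an anisotropic or time-dependent background. We now show that expansion is restricted on every duality orbit. Take any solution in vacuum, or with a matter action independent of $\mathcal S$, such as a potential for $\Phi$. Normalize $E(0)=\one$. The solutions \eqref{orbit} all exist on the same time interval and share the same $\Phi(t)$. We average over them with the Haar probability measure $dU$ on ${\rm SO}(d)$.

Up to a set of measure zero, we can write $U=(\one-X)(\one+X)^{-1}$ with $X$ antisymmetric. The left-invariant one-form is then $-2(\one-X)^{-1}dX(\one+X)^{-1}$. A map $X\mapsto TXT^T$ on antisymmetric matrices has determinant $(\det T)^{d-1}$, so
\begin{equation}\label{haar}
dU=c_d\det(\one+X)^{1-d}\,dX,
\end{equation}
where $c_d$ is a normalization constant. In these coordinates, $D+CE=(\one+X)^{-1}(E^{-1}+X)E$. Let $\tilde g=E^{-1}gE^{-T}$, which is the symmetric part of $E^{-1}$. From \eqref{orbit} and \eqref{haar},
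\begin{equation}
\int dU\,(\det g_U)^{\frac{d-1}2}=c_d\,(\det\tilde g)^{\frac{d-1}{2}}\int\frac{dX}{|\det(E^{-1}+X)|^{d-1}} .
\end{equation}
Substitute $X=\tilde g^{1/2}X'\tilde g^{1/2}-(E^{-1})_A$. The Jacobian is $(\det\tilde g)^{(d-1)/2}$, and $\det(E^{-1}+X)=\det\tilde g\,\det(\one+X')$. All factors of $\det\tilde g$ cancel, and what remains is the total mass of \eqref{haar}, namely $1$. Mathematically, this integral is the classical normalization of a Poisson kernel on a symmetric space \cite{Helgason}.

The same holds for a subset of directions. Let $V_k[E]$ be the proper volume of the comoving unit cube along $k$ coordinate axes, say the first $k$. For $u\in{\rm SO}(k)$ acting on those axes, $D+CE$ is block upper triangular. The upper-left $k\times k$ block of $E$ therefore transforms on its own, by the $k$-dimensional version of \eqref{orbit}. The calculation above shows that $V_k[E_u]^{k-1}$ has average $1$ over ${\rm SO}(k)$, for any $E$. Since $E_{uU}=(E_U)_u$ and $dU$ is left invariant, we arrive at the sum rule
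\begin{equation}\label{sumrule}
\int_{{\rm SO}(d)}dU\;V_k[E_U(t)]^{\,k-1}=1,\qquad 2\leq k\leq d,
\end{equation}
valid at every time and for every $\F$.

By Markov's inequality, \emph{at any given time, the fraction of the orbit with $V_k\geq e^{kN}$ is at most $e^{-k(k-1)N}$.} For three directions the bound is $e^{-6N}$. It resembles the $e^{-3N}$ estimate of \cite{GT} for slow-roll inflation, although the measure here is a different one and needs no regularization.

For $k=d$ the exponent is optimal. On the orbit of dS, $V_d=e^{dH_0t}\det(\one+X)/\det(\one+e^{2H_0t}X)$. At $H_0t=N+1$, every $X$ with $|X|\leq e^{-2H_0t}$ gives $V_d\geq2^{-d/2}e^{d(N+1)}>e^{dN}$. By \eqref{haar}, these $X$ have measure at least a constant times $e^{-d(d-1)N}$.

The case $k=2$ also constrains the late-time behaviour. Let $\mathcal A(t)$ be the sum of the proper areas of the $d(d-1)/2$ coordinate unit squares. By the triangle inequality for bivectors, $\mathcal A$ bounds the area of every comoving unit square, and hence also $V_d^{2/d}$. Its average is constant by \eqref{sumrule}. Fatou's lemma then gives $\liminf_{t\to\infty}\mathcal A<\infty$ for almost every $U$.

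Now fix $\Phi(0)$, the matter data and the sign of $y(0)$. Consider the set of $K(0)$ whose solution is regular for all $t\geq0$ and has $\mathcal A\to\infty$. It is measurable, by continuous dependence on initial data, and it meets each orbit $\{UK(0)\}$ in a set of Haar measure zero. Lebesgue measure is invariant under $K\to UK$, so Fubini's theorem shows that this set has measure zero.

Therefore, \emph{the regular solutions in which the volume, or any comoving area, tends to infinity as $t\to\infty$ arise from a set of initial data of measure zero.} In particular, the expanding ${\rm dS}_4\times T^{d-3}$ behaviour constructed in \cite{NR} cannot be generic, and neither can isotropic power-law expansion.

\section{Comparison with earlier analyses: gauge- and duality-invariant variables}\label{sec:invariants}

The time-reparameterization invariant perturbations of \cite{BCC} are not duality invariant. Variables with both properties can be built from
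\begin{equation}
I_0=\D\Phi,\qquad I_k=\tr(K^TK)^k,\quad k=1,\dots,d .
\end{equation}
These are duality invariant by \eqref{traces}. The $I_k$ with $k\geq1$ determine the singular values of $K$, and hence all the traces in the action. Each $I_k$ is a scalar under $t\to t+\xi^0$, so its first-order perturbation shifts by $n\xi^0\D I_k^{(0)}$, just as $\Phi^{(1)}$ shifts by $n\xi^0\D\Phi^{(0)}$. It follows that
\begin{equation}
\mathcal B_k=\D\Phi^{(0)}\,I_k^{(1)}-\D I_k^{(0)}\,\Phi^{(1)}
\end{equation}
is gauge and duality invariant on any background. At a fixed point the $I_k^{(0)}$ are constant, so the $I_k^{(1)}$ are already invariant. This is an instance of the Stewart--Walker lemma \cite{SW}.

For non-degenerate vacuum dS with $y_0<0$, equation \eqref{decay} shows that the deviations of all the $I_k$ decay at the non-linear level, even when $g$, $\dot g$ and $\dot b$ do not commute. In this sense, the stability found in \cite{BF,NR,Liu} extends to general homogeneous perturbations. When $\dot b=0$, the singular values of $K$ near the fixed point are the Hubble rates, and the geometry also returns to dS. When $\dot b\neq0$ this identification fails. All the $I_k$ are constant along \eqref{exact}, while two Hubble rates change sign.

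The instability is nevertheless not a gauge artefact, because O$(d,d)$ is a global symmetry. It is visible in the three-form field strength, whose square is the spacetime scalar $H_{\mu\nu\rho}H^{\mu\nu\rho}=-12|B|^2$. This vanishes on dS but reaches $-24H_0^2$ along \eqref{exact}, however small $\theta$ is. Duality-invariant variables alone are therefore insufficient to decide whether an expanding geometry is stable.

\section{Conclusion}

We have extended the non-linear stability analysis of $\alpha'$-complete cosmology to all homogeneous modes and all multi-trace corrections. The instability of expanding vacuum dS, previously established for $\dot\Phi\geq0$, holds for every $\dot\Phi$ and is driven by the two-form. For non-degenerate solutions with $\dot\Phi<0$, it generically leaves at most one direction expanding. A neutral perfect fluid can hold generic perturbations near expanding dS only within the range \eqref{window}. The sum rule \eqref{sumrule} shows that the obstruction in vacuum comes from the duality itself, so no choice of $\alpha'$ corrections can remove it.

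Some questions remain open. We have not decided the matter-sourced cases on the boundary of the stable region, where $dw/\gamma=-2$ or $\Delta=0$. Nor have we decided whether vacuum dS attracts an open set when an inequality in \eqref{window} is saturated. Our convergence results assume non-degeneracy, whereas the exact solution \eqref{exact}, the necessary condition \eqref{window} and the sum rule do not. As in earlier work, all statements concern the field variables of \eqref{action}, and we do not address whether string theory supplies an $\F$ with dS solutions. We have also not identified backgrounds related by O$(d,d;\mathbb Z)$, as one would on a torus.

A natural next step is to include general sources that couple to the two-form, and potentials for $\phi$ rather than $\Phi$. Section \ref{sec:sumrule} shows that some dependence of the matter action on $\mathcal S$ is necessary for lasting string-frame expansion to be generic, and section \ref{sec:matter} shows that it can be sufficient.

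\begin{thebibliography}{99}

\bibitem{MV} K.~A.~Meissner and G.~Veneziano, ``Symmetries of cosmological superstring vacua,'' Phys. Lett. B \textbf{267} (1991) 33.

\bibitem{Sen} A.~Sen, ``O$(d)\otimes$O$(d)$ symmetry of the space of cosmological solutions in string theory, scale factor duality and two-dimensional black holes,'' Phys. Lett. B \textbf{271} (1991) 295.

\bibitem{HZ} O.~Hohm and B.~Zwiebach, ``Duality invariant cosmology to all orders in $\alpha'$,'' Phys. Rev. D \textbf{100} (2019) 126011, arXiv:1905.06963.

\bibitem{BBF} H.~Bernardo, R.~Brandenberger and G.~Franzmann, ``O$(d,d)$ covariant string cosmology to all orders in $\alpha'$,'' JHEP \textbf{02} (2020) 178, arXiv:1911.00088.

\bibitem{BBF2} H.~Bernardo, R.~Brandenberger and G.~Franzmann, ``String cosmology backgrounds from classical string geometry,'' Phys. Rev. D \textbf{103} (2021) 043540, arXiv:2005.08324.

\bibitem{BF} H.~Bernardo and G.~Franzmann, ``$\alpha'$-Cosmology: solutions and stability analysis,'' JHEP \textbf{05} (2020) 073, arXiv:2002.09856.

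\bibitem{Bieniek1} P.~Bieniek, J.~Chojnacki, J.~H.~Kwapisz and K.~A.~Meissner, ``Stability of the non-perturbative O$(D,D)$ de-Sitter spacetime. The isotropic case,'' arXiv:2208.06010.

\bibitem{BCC} H.~Bernardo, J.~Chojnacki and V.~Comeau, ``Non-linear stability of $\alpha'$-corrected Friedmann equations,'' arXiv preprint (December 2022).

\bibitem{Bieniek2} P.~Bieniek, J.~Chojnacki, J.~H.~Kwapisz and K.~A.~Meissner, ``Stability of the de-Sitter spacetime. The anisotropic case,'' arXiv:2301.06616.

\bibitem{Liu} Y.~Liu, A.~Padilla, P.~M.~Saffin and R.~G.~C.~Smith, ``On de Sitter vacua in O$(d,d)$ invariant cosmology,'' arXiv:2404.15401.

\bibitem{NR} C.~A.~N\'u\~nez and F.~E.~Rost, ``New non-perturbative de Sitter vacua in $\alpha'$-complete cosmology,'' JHEP \textbf{03} (2021) 007, arXiv:2011.10091.

\bibitem{BCF} H.~Bernardo, P.~R.~Chouha and G.~Franzmann, ``Kalb-Ramond backgrounds in $\alpha'$-complete cosmology,'' JHEP \textbf{09} (2021) 109, arXiv:2104.15131.

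\bibitem{CLW} E.~J.~Copeland, A.~Lahiri and D.~Wands, ``String cosmology with a time-dependent antisymmetric tensor potential,'' arXiv:hep-th/9410136.

\bibitem{GMV} M.~Gasperini, J.~Maharana and G.~Veneziano, ``From trivial to non-trivial conformal string backgrounds via O$(d,d)$ transformations,'' Phys. Lett. B \textbf{272} (1991) 277.

\bibitem{GPR} A.~Giveon, M.~Porrati and E.~Rabinovici, ``Target space duality in string theory,'' Phys. Rept. \textbf{244} (1994) 77.

\bibitem{Helgason} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press (1984).

\bibitem{GT} G.~W.~Gibbons and N.~Turok, ``The measure problem in cosmology,'' Phys. Rev. D \textbf{77} (2008) 063516.

\bibitem{SW} J.~M.~Stewart and M.~Walker, ``Perturbations of space-times in general relativity,'' Proc. Roy. Soc. Lond. A \textbf{341} (1974) 49.

\end{thebibliography}

\end{document}
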